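\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,bbm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\ve{\varepsilon}
\def\ind{\mathbbm{1}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}

\title{$L_1$-norm of polynomials in independent nonnegative random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We describe the families of products of i.i.d.\ nonnegative mean one random variables that are
equivalent in $L_1$ to the unit vector basis of $l_1$. The equivalence holds for every nondegenerate
distribution if and only if the family has subexponential growth in the Hamming metric. For a fixed
distribution, up to an arbitrarily small perturbation of it, the equivalence holds if and only if the
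corresponding lower bound holds for the expected largest term, and the two constants are polynomially
related. No constant depends on the degree or on the number of variables.
\end{abstract}

\section{Introduction and Main Results}

Consider independent nonnegative r.v.'s $X_1,X_2,\ldots$ with mean one. For finite sets $A,B$ of positive
integers put
\[
R_A:=\prod_{i\in A}X_i,\qquad R_\emptyset:=1,\qquad d(A,B):=|A\triangle B|.
\]
Every multilinear polynomial in the $X_i$'s with coefficients in a normed space $(F,\|\ \|)$ is a finite sum
$\sum_A v_AR_A$, and its $L_1$-norm is at most $\sum_A\|v_A\|$.

Answering a question of Wojciechowski, Lata{\l}a \cite{La} proved that for nondegenerate i.i.d.\ variables
this bound is sharp up to a constant when only the sets $\{1,\ldots,k\}$, $k\geq 0$, occur. His theorem was
extended to $L_p$-norms by Damek, Lata{\l}a, Nayar and Tkocz \cite{DLNT}, and to Riesz products by Bonami,
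Lata{\l}a, Nayar and Tkocz \cite{BLNT}. These results concern a single chain of sets. Some restriction on the
sets is needed, because $\Ex|X_1-X_2+\dots-X_{2n}|=o(n)$ in the i.i.d.\ case. This leads to the general form of
Wojciechowski's question.

\medskip
\noindent
{\bf Problem.} For which families $\cA$ of finite sets is there a constant $c>0$ such that
\begin{equation}
\label{l1}
\Ex\bigg\|\sum_{A\in\cA}v_AR_A\bigg\|\geq c\sum_{A\in\cA}\|v_A\|
\end{equation}
for all finitely supported systems of coefficients?
\medskip

We solve this problem completely when \eqref{l1} is required for all distributions
(Theorem~\ref{thm:growth}). For a single distribution we solve it up to an arbitrarily small perturbation
(Theorem~\ref{thm:max}, the main result). We begin with an explicit estimate that applies to every polynomial
and does not need identical distributions.

\begin{thm}
\label{thm:explicit}
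Suppose that $\Ex\sqrt{X_i}\leq\lambda$ for all $i$, and let $\lambda<\tau<1$. There is a constant $C$,
depending only on $\lambda$ and $\tau$, with the following property. If $K\geq1$ and a finitely supported system
$(v_A)$ in a normed space satisfies
\[
\sum_{A,B}\tau^{d(A,B)}\sqrt{\|v_A\|\,\|v_B\|}\leq K\sum_A\|v_A\|,
\]
then
\[
\Ex\bigg\|\sum_Av_AR_A\bigg\|\geq (2K)^{-C}\sum_A\|v_A\|.
\]
\end{thm}

Define the growth function of $\cA$ by
\[
N(r):=\sup_{A\in\cA}\#\{B\in\cA\colon\ d(A,B)\leq r\},\qquad r=0,1,\ldots.
\]
Since $2\sqrt{xy}\leq x+y$, for coefficients supported on $\cA$ we may always take $K=\sum_rN(r)\tau^r$. We say that
$\cA$ has \emph{subexponential growth} if this sum is finite for all $\tau<1$. A chain has $N(r)\leq 2r+1$, so
Theorem~\ref{thm:explicit} contains Lata{\l}a's theorem.

When the $X_i$'s are copies of a r.v.\ $X$, let $\kappa(\cA,X)$ be the largest $c\geq0$ for which \eqref{l1} holds in
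all normed spaces. Let $\delta(\cA,X)$ be the largest $\delta\geq 0$ such that
\begin{equation}
\label{max}
\Ex\max_{A\in\cA}w_AR_A\geq\delta\sum_{A\in\cA}w_A
\quad\mbox{for all finitely supported } w_A\geq0.
\end{equation}
The choice $F=l_\infty$ shows that $\kappa(\cA,X)\leq\delta(\cA,X)$. As in Dor's paper \cite{Dor}, the scalar case
of \eqref{l1} already gives $\delta(\cA,X)\geq c^2$. Indeed, averaging over signs,
\begin{equation}
\label{dor}
c\sum_Aw_A\leq\Ex\Big(\sum_Aw_A^2R_A^2\Big)^{1/2}
\leq\Big(\Ex\max_Aw_AR_A\Big)^{1/2}\Big(\sum_Aw_A\Big)^{1/2}.
\end{equation}

\begin{thm}
\label{thm:growth}
The following conditions on a family $\cA$ are equivalent.
\begin{itemize}
\item[(i)] $\cA$ has subexponential growth.
\item[(ii)] $\kappa(\cA,X)>0$ for every nondegenerate nonnegative $X$ with mean one.
\item[(iii)] For every such $X$, \eqref{l1} holds for real coefficients with some $c>0$.
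\end{itemize}
\end{thm}

\begin{proof}
A nondegenerate $X$ has $\Ex\sqrt X<1$, so (i) implies (ii) by Theorem~\ref{thm:explicit}, and (ii) clearly implies
(iii). Assume (iii), fix $0<s<1$, and let $X=1\pm s$ with equal probabilities. If $d(A,B)\leq r$, then
$R_B\leq(1-s)^{-r}R_A$. Applying \eqref{dor} to indicators of finite subsets of a ball we get
$N(r)\leq c^{-2}(1-s)^{-r}$. Since $s$ is arbitrary, (i) follows.
\end{proof}

For positive variables and $p>1$, the estimate of \cite{DLNT} extends to the same families. In the next statement
only, $X$ is normalized in $L_p$.

\begin{cor}
\label{cor:Lp}
Let $p>1$ and let $X_i$ be independent copies of a nondegenerate r.v.\ $X>0$ with $\Ex X^p=1$. If $\cA$ has
subexponential growth, then
\[
c\sum_{A\in\cA}\|v_A\|^p\leq\Ex\bigg\|\sum_{A\in\cA}v_AR_A\bigg\|^p\leq C\sum_{A\in\cA}\|v_A\|^p,
\]
where $c,C>0$ depend only on $p$, $\cA$ and the distribution of $X$.
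\end{cor}

\begin{proof}
Put $w_A=\|v_A\|$, $f=\sum_Av_AR_A$ and $dQ_A=R_A^p\,d\Pr$. Constants may change from line to line. Under $Q_A$ we have
$R_B/R_A=\prod_{i\in A\triangle B}Z_i$, where the $Z_i=X_i^{\pm1}$ are independent and nondegenerate. For $0<q<p$ the
$q$-th moment of $Z_i$ is $\Ex X^q$ or $\Ex X^{p-q}$, and both are less than one. By subadditivity if $p\leq2$, and by the
Minkowski and Jensen inequalities if $p>2$, there is $\tau<1$ with
\[
\Ex\|f\|^p\leq\sum_Aw_A\Ex_{Q_A}\Big(\sum_Bw_B\frac{R_B}{R_A}\Big)^{p-1}
\leq C\sum_{A,B}\tau^{d(A,B)}w_Aw_B^{p-1}\leq C\sum_Aw_A^p.
\]

For the lower bound fix $q\in(1,p)$ and $\tau<1$ with $\|Z_i\|_q\leq\tau^2$. Call $A$ a peak if $w_A>0$ and
$\tau^{d(A,B)}w_B\leq w_A$ for all $B$. If $w_B>0$, then a set $A$ that maximizes $\tau^{d(A,B)}w_A$ is a peak and
$w_B\leq\tau^{d(A,B)}w_A$. Hence the peaks carry a fixed proportion of $\sum_Aw_A^p$.

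Let $A$ be a peak and $Y=\|f\|/R_A$. Then $\|Y\|_{L_q(Q_A)}\leq Cw_A$. Theorem~\ref{thm:explicit}, applied to the
variables $Z_i/\Ex_{Q_A}Z_i$ and the family $\{A\triangle B\colon B\in\cA\}$, gives $\Ex_{Q_A}Y\geq cw_A$. By the
Paley--Zygmund inequality, $Q_A(Y\geq c'w_A)\geq c'$. By Markov's inequality the event
$E_A=\{\sum_{B\in\cA}R_B\leq C'R_A\}$ has $Q_A(E_A)\geq1-c'/2$ for a large constant $C'$. Thus
$\Ex\|f\|^p\ind_{E_A}\geq cw_A^p$. At most $C'$ of the events $E_A$ occur at once, so we may sum over the peaks.
\end{proof}

We now fix the distribution. Condition \eqref{max} involves no cancellation, and for general probability densities it
does not imply \eqref{l1}: consider the vectors $(e_i+e_{i+1})/2$ in $l_1$. For products of independent variables it
does, provided that we perturb the distribution slightly. For $0<\ve\leq1/2$ define the law of $X^{(\ve)}$ by
\[
\Ex h(X^{(\ve)})=\Ex\bigg[(1-\ve+\ve X)\,h\Big(\frac{\ve+(1-\ve)X}{1-\ve+\ve X}\Big)\bigg].
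\]
Then $X^{(\ve)}$ is positive, has mean one, and tends to $X$ in distribution as $\ve\to0$.

\begin{thm}
\label{thm:max}
Let $X\geq0$, $\Ex X=1$, $\Ex|X-1|\geq\mu>0$ and $0<\ve\leq1/2$. There is a constant $C$, depending only on $\mu$ and
$\ve$, such that for every family $\cA$,
\[
\Big(\frac12\,\delta(\cA,X^{(\ve)})\Big)^C\leq\kappa(\cA,X)\leq\delta(\cA,X).
\]
\end{thm}

For finite $\cA$, the number $\delta(\cA,X)$ is the best probability with which every $A\in\cA$ can be identified from one
sample with density $R_A$ (see Lemma~\ref{lem:minimax}). Passing to $X^{(\ve)}$ amounts to flipping each bit of $\ind_A$
with probability $\ve$ before sampling. So cancellation in $L_1$ is governed by the quality of $\cA$ as an
error-correcting code, even when the probability of correct decoding is very small.

\begin{cor}
\label{cor:equiv}
Let $U$ be a weakly open subset of the set of nondegenerate mean one laws on $[0,\infty)$. If one of the following
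properties holds for all $X$ with law in $U$, then so do the others:
\begin{itemize}
\item[(i)] $\delta(\cA,X)>0$;
\item[(ii)] $\kappa(\cA,X)>0$;
\item[(iii)] $(R_A)_{A\in\cA}$ is equivalent to the unit vector basis of $l_1(\cA)$ and spans a complemented subspace of $L_1$;
\item[(iv)] $(R_A)_{A\in\cA}$ is equivalent to the unit vector basis of $l_1(\cA)$.
\end{itemize}
The class of families with these properties on $U$ is closed under finite unions.
\end{cor}

\begin{proof}
Theorem~\ref{thm:max} shows that (i) implies (ii), and \eqref{dor} shows that (iv) implies (i). Assume (ii) and let
$\mathcal B\subset\cA$ be finite. For $F=l_\infty(\mathcal B)$ the functional
$\sum_{A\in\mathcal B}v_AR_A\mapsto\sum_{A\in\mathcal B}v_A(A)$ has norm at most $1/\kappa$. Its Hahn--Banach extension to
$L_1(F)$ gives functions $h_A$ with $\sum_A|h_A|\leq1/\kappa$ and $\Ex h_AR_B=\ind_{\{A=B\}}$. Taking weak$^*$ limits we get
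such functions for the whole of $\cA$, and $f\mapsto\sum_A(\Ex fh_A)R_A$ is a bounded projection. This proves (iii), which
contains (iv). Finally, $\delta(\cA\cup\cA',X)\geq\frac12\min\{\delta(\cA,X),\delta(\cA',X)\}$.
\end{proof}

These statements resemble the theorems of Rider and Drury on Sidon sets. For general sequences in $L_1$, property (iv)
does not imply (iii), by Bourgain's example \cite{Bou}.

On trees Theorem~\ref{thm:max} leads to an exact answer. Index the variables by the edges of the infinite rooted tree in
which each vertex has $b\geq1$ children, and let $\cA_b$ consist of all finite paths that start at the root.

\begin{thm}
\label{thm:tree}
Let $X\geq 0$ and $\Ex X=1$. If $\Ex X\log X>\log b$, then $\kappa(\cA_b,X)>0$. Otherwise \eqref{l1} fails for $\cA_b$ for
every $c>0$, even with real coefficients.
\end{thm}

The case $b=1$ is Lata{\l}a's theorem. For $b\geq2$ the threshold is the one at which Mandelbrot cascades degenerate, found
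by Kahane and Peyri\`ere \cite{KP}.

The next consequence concerns the noise operator
\[
T_p\varphi(y):=\sum_{x\in\{0,1\}^n}p^{d(x,y)}(1-p)^{n-d(x,y)}\varphi(x),\qquad y\in\{0,1\}^n.
\]

\begin{cor}
\label{cor:noise}
For $0<p<p'\leq1/2$ there is $C=C(p,p')$ such that $\|T_p\varphi\|_1\geq(4k)^{-C}\|\varphi\|_1$ whenever each Hamming ball
of radius $\lceil p'n\rceil$ contains at most $k$ points of the support of $\varphi$.
\end{cor}

\begin{proof}
Let $X$ equal $(1-p)/p$ with probability $p$, and $p/(1-p)$ otherwise. With respect to the counting measure,
$\|T_p\varphi\|_1=\Ex|\sum_A\varphi(\ind_A)R_A|$. For $\ve=(p'-p)/(1-2p)$, the variable $X^{(\ve)}$ has the same form with
$p'$ in place of $p$. At each point $y$, bound the maximum in \eqref{max} from below by $1/k$ times the sum over the points
of the support within distance $\lceil p'n\rceil$ of $y$. The binomial law with parameters $n,p'$ has a median not exceeding
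$\lceil p'n\rceil$. Hence $\delta(\operatorname{supp}\varphi,X^{(\ve)})\geq1/(2k)$, and Theorem~\ref{thm:max} applies.
\end{proof}

When the whole support has at most $k$ points, this is the reverse Bonami--Beckner inequality for sparse functions. Lovett and
Zhang \cite{LZ} obtained it with $k^{-C\log\log k}$, and the polynomial bound comes from De, Saks and Tang \cite{DST}. In
Corollary~\ref{cor:noise} the support may be exponentially large in $n$ while $k$ stays bounded.

Finally we return to Riesz products. Given positive integers with $n_{j+1}/n_j\geq3$, put
$\bar R_A(t):=\prod_{j\in A}(1+\cos(n_jt))$, regarded as a r.v.\ on $[0,2\pi]$ with the normalized Lebesgue measure.

\begin{cor}
\label{cor:riesz}
The statement of Theorem~\ref{thm:explicit} holds for $\bar R_A$, with $\tau=0.99$ and an absolute constant $C$. In
particular, $(\bar R_A)_{A\in\cA}$ satisfies \eqref{l1} for every family of subexponential growth.
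\end{cor}

\begin{proof}
We use the transference by which the case of a chain was settled in \cite{BLNT}. For large $n$, convolution with the probability
density $\prod_{j\leq n}(1+\cos(n_jt+\psi_j))$ maps $\bar R_A$ to $\prod_{j\in A}(1+\frac12\cos(n_jt+\psi_j))$. Averaging over
independent uniform $\psi_j$ reduces the claim to $X=1+\frac12\cos\psi_1$. Since $\sqrt{1+x}\leq1+x/2-x^2/12$ for $|x|\leq1/2$,
we have $\Ex\sqrt X\leq95/96<0.99$.
\end{proof}

We have not been able to remove the perturbation from Theorem~\ref{thm:max}, so the boundary case is left open.

\medskip
\noindent
{\bf Problem.} Does $\delta(\cA,X)>0$ imply $\kappa(\cA,X)>0$ for each nondegenerate $X$?

\section{Proof of Theorem \ref{thm:explicit}}

In this section and the next, $\cA$ is a family of subsets of $[n]=\{1,\ldots,n\}$, the space $F$ is real and finite dimensional,
and
\[
\Ex|X_i-1|\geq\mu>0\quad\mbox{for all }i.
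\]
Note that $\mu\leq2$. For $0<\ve\leq1/2$ define the strictly positive densities
\[
R_A^\ve:=\prod_{i\in A}(\ve+(1-\ve)X_i)\prod_{i\in[n]\setminus A}(1-\ve+\ve X_i).
\]
Let $\xi=(\xi_i)_{i\leq n}$ and $\zeta=(\zeta_i)_{i\leq n}$ consist of symmetric signs, independent of each other and of the
$X_i$'s. Put $s_i(A)=1$ for $i\in A$ and $s_i(A)=-1$ otherwise, and set
\[
\gamma:=\frac{\ve\mu}{18},\qquad L_A(\xi):=\prod_{i=1}^n(1+\gamma s_i(A)\xi_i),\qquad
W_A:=R_A^\ve L_A(\xi)L_A(\zeta).
\]

The first lemma says that one observation of $A$ can be exchanged for a slightly noisier one together with two weak independent
ones. Devices of this kind are known in statistics as cloning; see for instance \cite{BBH}.

\begin{lem}
\label{lem:clone}
For all $v_A\in F$ we have $\Ex\|\sum_Av_AW_A\|\leq\Ex\|\sum_Av_AR_A\|$.
\end{lem}

\begin{proof}
We replace one coordinate at a time, conditioning on the others. Omitting the index $i$, it is enough to prove that
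$\Ex\|uU_-+vU_+\|\leq\Ex\|u+vX\|$ for $u,v\in F$, where
\[
U_-=(1-\ve+\ve X)(1-\gamma\xi)(1-\gamma\zeta),\qquad U_+=(\ve+(1-\ve)X)(1+\gamma\xi)(1+\gamma\zeta).
\]
Write
\[
U_-=(1-2\ve)+\ve(1+X)+\Delta_-,\qquad U_+=(1-2\ve)X+\ve(1+X)+\Delta_+.
\]
Then $\Ex\Delta_\pm=0$ and $|\Delta_\pm|\leq3\gamma(1+X)$. Let $X'$ be an independent copy of $X$ and
\[
h:=\frac{\operatorname{sgn}(X'-1)-\Ex\operatorname{sgn}(X-1)}{\Ex|X-1|},\qquad
k:=\ve(1+X)+(1-h)\Delta_-+h\Delta_+.
\]
We have $\Ex h=0$, $\Ex hX'=1$ and $|h|+|1-h|\leq1+4/\mu\leq6/\mu$. Hence $k\geq0$ and $\Ex(k\,|\,X')=2\ve$. If $\Ex'$ denotes
integration in $X'$ only, then
\[
uU_-+vU_+=(1-2\ve)(u+vX)+\Ex'\big[k(u+vX')\big].
\]
The claim now follows from the triangle inequality.
\end{proof}

\begin{lem}
\label{lem:circles}
For $0<\eta\leq1$ there is $\omega>0$ such that every polynomial $H$ with $|H|\leq1$ on the unit disc satisfies
\[
\max_{|z-1|\leq\eta}|H(z)|\geq|H(0)|^{1/\omega}.
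\]
\end{lem}

\begin{proof}
Let $z_0=1-\eta/2$ and $\phi(u)=(z_0+u)/(1+z_0u)$. Then $\phi$ preserves the unit disc and $\phi(-z_0)=0$. For $|u|\leq1/3$ we
have $|1-\phi(u)|=(1-z_0)|1-u|/|1+z_0u|\leq\eta$. Hadamard's three circles theorem for $H\circ\phi$ and the radii $1/3<z_0<1$
gives the assertion with $\omega=\log(1/z_0)/\log3$.
\end{proof}

Both Theorem~\ref{thm:explicit} and Theorem~\ref{thm:max} will be deduced from the next proposition. One may think of $g_A$ as
the probability with which an observer guesses $A$. The quantity in \eqref{guess} is then a guessing moment of the kind studied
by Ar{\i}kan \cite{Ar}. Two ideas in the proof come from work on population recovery. The separate treatment of near and far
sets, with inclusion--exclusion over a small downward closed family, is from \cite{LZ,DST}. The use of the three circles theorem
goes back to Moitra and Saks \cite{MS}.

\begin{prop}
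\label{prop:main}
Let $0<\ve\leq1/2$ and $0<\rho\leq1$. Let $g_A$, $A\in\cA$, be positive functions of $X_1,\ldots,X_n$ with $\sum_Ag_A\leq1$.
Suppose that $K\geq 1$ and
\begin{equation}
\label{guess}
\sum_{A\in\cA}\|v_A\|\,\Ex R_A^\ve g_A^{-\rho}\leq K\sum_{A\in\cA}\|v_A\|.
\end{equation}
Then $\Ex\|\sum_{A\in\cA}v_AR_A\|\geq(2K)^{-C}\sum_{A\in\cA}\|v_A\|$, where $C$ depends only on $\mu,\ve,\rho$.
\end{prop}

\begin{proof}
Put $w_A=\|v_A\|$, assume that $\sum_Aw_A=1$, and let $J=\Ex\|\sum_Av_AR_A\|$. Choose functionals $v_A^*$ of norm at most one with
$v_A^*(v_A)=w_A$. Let $\Pr_A$ and $\Ex_A$ refer to the probability measure with density $W_A$. Under $\Pr_A$, the vector
$\mathbf X=(X_i)_{i\leq n}$ and all the signs $\xi_i,\zeta_i$ are independent, and $\Ex_A\xi_i=\Ex_A\zeta_i=\gamma s_i(A)$. Define
\[
\beta:=\sqrt{1-\gamma^2},\qquad \eta:=\beta^{-\rho/2}-1\in(0,1),\qquad M:=\frac{2}{\beta\gamma}.
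\]
A coordinatewise computation gives
\begin{equation}
\label{hell}
\Ex_A\sqrt{L_B(\xi)/L_A(\xi)}=\Ex\sqrt{L_A(\xi)L_B(\xi)}=\beta^{d(A,B)}.
\end{equation}

\medskip
\noindent
{\bf Step 1.} We use $\xi$ to discard guesses that are far from the true set. Let
\[
f_A:=g_A\ind\Big\{\sum_Bg_B\sqrt{L_B(\xi)/L_A(\xi)}\leq2\Big\},\qquad m(A,B):=\Ex_Bf_A.
\]
Then $\sum_Af_A\leq1$. By \eqref{hell} and Markov's inequality, $\Ex_A(f_A\,|\,\mathbf X)\geq g_A/2$. So Jensen's inequality and
\eqref{guess} yield
\begin{equation}
\label{diag}
\sum_Aw_Am(A,A)\geq\frac12\sum_Aw_A\Ex_Ag_A\geq\frac12K^{-1/\rho}.
\end{equation}
If $f_A>0$, then $\sqrt{L_A(\xi)/L_B(\xi)}\geq g_B/2$ for every $B$. Using \eqref{hell} and Markov's inequality again,
\[
\Ex_B(f_A\,|\,\mathbf X)\leq g_A\min\{1,2\beta^{d(A,B)}/g_B\}\leq2g_A\beta^{\rho d(A,B)}g_B^{-\rho}.
\]
Since $\beta^{-\rho}=(1+\eta)^2$, it follows that
\begin{equation}
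\label{local}
\sum_{A,B}w_Bm(A,B)(1+\eta)^{2d(A,B)}\leq2K.
\end{equation}

Consider the polynomial
\[
H(z):=\sum_{A,B}v_A^*(v_B)\,m(A,B)\,z^{d(A,B)}.
\]
As $\sum_Am(A,B)\leq1$, we have $|H|\leq1$ on the unit disc. Moreover, $H(0)$ is the left hand side of \eqref{diag}.

\medskip
\noindent
{\bf Step 2.} We use $\zeta$ to show that for every integer $r\geq0$,
\begin{equation}
\label{near1}
|H(z)|\leq M^rJ+6K(1+\eta)^{-r}\quad\mbox{for }|z-1|\leq\eta.
\end{equation}
Fix such $r$ and $z$. Let $\cD_A$ be the family of all sets $S$ such that $S\subset A\triangle B$ for some $B\in\cA$ with
\begin{equation}
\label{good}
d(A,B)\leq r\quad\mbox{and}\quad g_B\geq\beta^r.
\end{equation}
This random family depends only on $\mathbf X$. At most $\beta^{-r}$ sets $B$ satisfy $g_B\geq\beta^r$, so $\cD_A$ has at most
$(2/\beta)^r$ members, each of cardinality at most $r$. Put
\[
p_A:=\sum_{S\in\cD_A}(z-1)^{|S|}\prod_{i\in S}\frac{1-s_i(A)\zeta_i/\gamma}{2}.
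\]
Each factor in the product has modulus at most $1/\gamma$, so $|p_A|\leq M^r$. By Lemma~\ref{lem:clone}, the number
\[
\tilde H:=\sum_{A,B}v_A^*(v_B)\,\Ex_B(f_Ap_A)=\Ex\sum_Af_Ap_A\,v_A^*\Big(\sum_Bv_BW_B\Big)
\]
satisfies $|\tilde H|\leq M^rJ$.

Under $\Pr_B$ the $i$-th factor in the definition of $p_A$ has mean $\ind_{\{i\in A\triangle B\}}$. Therefore
\[
\Ex_B(p_A\,|\,\mathbf X,\xi)=\sum_{S\in\cD_A,\ S\subset A\triangle B}(z-1)^{|S|}.
\]
If \eqref{good} holds, then all subsets of $A\triangle B$ occur in this sum and it equals $z^{d(A,B)}$. In any case, both the sum
and $z^{d(A,B)}$ have modulus at most $(1+\eta)^{d(A,B)}$. Hence, by \eqref{local} and \eqref{guess},
\begin{align*}
|H(z)-\tilde H|
&\leq2\sum_{d(A,B)>r}w_Bm(A,B)(1+\eta)^{d(A,B)}+2(1+\eta)^r\sum_Bw_B\Pr_B(g_B<\beta^r)
\\
&\leq4K(1+\eta)^{-r}+2(1+\eta)^r\beta^{\rho r}K=6K(1+\eta)^{-r}.
\end{align*}
This proves \eqref{near1}.

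\medskip
\noindent
{\bf Step 3.} Let $t:=(2K^{1/\rho})^{-1/\omega}$, with $\omega$ from Lemma~\ref{lem:circles}. That lemma, \eqref{diag} and
\eqref{near1} give $t\leq M^rJ+6K(1+\eta)^{-r}$ for all $r$. The least $r$ with $6K(1+\eta)^{-r}\leq t/2$ is at most
$C'\log(2K)$, where $C'$ depends only on $\mu,\ve,\rho$. For this $r$ we get $J\geq\frac12tM^{-r}\geq(2K)^{-C}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Since $|x-1|\geq(\sqrt x-1)^2$, we may take $\mu=2(1-\lambda)$. Let $\ve=(\tau-\lambda)^2/4$. Then
\[
\Ex\sqrt{(1-\ve+\ve X_i)(\ve+(1-\ve)X_i)}=\Ex\sqrt{X_i+\ve(1-\ve)(X_i-1)^2}\leq\lambda+2\sqrt\ve=\tau,
\]
so $\Ex\sqrt{R_A^\ve R_B^\ve}\leq\tau^{d(A,B)}$. Let $\cA=\{A\colon v_A\neq0\}$, $w_A=\|v_A\|$ and
$g_A=\sqrt{w_AR_A^\ve}/\sum_B\sqrt{w_BR_B^\ve}$. We have
\[
\sum_Aw_A\Ex R_A^\ve g_A^{-1}=\Ex\Big(\sum_A\sqrt{w_AR_A^\ve}\Big)^2
\leq\sum_{A,B}\tau^{d(A,B)}\sqrt{w_Aw_B}\leq K\sum_Aw_A.
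\]
It remains to apply Proposition~\ref{prop:main} with $\rho=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:max}}

Condition \eqref{max} provides a guess that is right with probability $\delta$. Proposition~\ref{prop:main} needs more, namely
that the weight of the true set is rarely very small. We obtain this by smoothing the guess and applying reverse
hypercontractivity, a method that Liu, van Handel and Verd\'u \cite{LHV} used for converses to coding theorems. The first lemma is
a standard separation argument (compare \cite{Dor}).

\begin{lem}
\label{lem:minimax}
Suppose that $\Ex\max_Aw_AR_A^\ve\geq\delta\sum_Aw_A$ for all $w\in[0,\infty)^{\cA}$. Then there are Borel functions $e_A\geq0$ of
$X_1,\ldots,X_n$ with $\sum_Ae_A\leq1$ and $\Ex R_A^\ve e_A\geq\delta$ for all $A\in\cA$.
\end{lem}

\begin{proof}
The vectors $(\Ex R_A^\ve e_A)_{A\in\cA}$, where $e_A\geq0$ and $\sum_Ae_A\leq1$, form a convex set, which is compact by
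weak$^*$ compactness in $L_\infty$. Its support function at $w\geq0$ equals $\Ex\max_Aw_AR_A^\ve$. If this set were disjoint from
$[\delta,\infty)^{\cA}$, a strictly separating functional would have nonnegative coefficients and would violate the assumption.
\end{proof}

The next lemma is a weak form of the reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen \cite{MOS}, which
extends that of Borell \cite{Bo}. We include a direct proof.

\begin{lem}
\label{lem:reverse}
Let $0<a\leq1/2$ and $\rho=a/4$. Let $\nu=\nu_1\otimes\dots\otimes\nu_n$ be a product probability measure and
$T=T_1\otimes\dots\otimes T_n$, where $T_i\psi=(1-a)\psi+a\int\psi\,d\nu_i$. Then for every bounded $\psi\geq0$ with
$\int\psi\,d\nu>0$,
\[
\int(T\psi)^{-\rho}\,d\nu\cdot\int\psi^\rho\,d\nu\leq1.
\]
\end{lem}

\begin{proof}
By approximation we may assume that $\inf\psi>0$. For $x>0$ put $y=a+(1-a)x$ and $\Phi(x)=y^{-\rho}+x^\rho$. Let
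$\theta=(2-\rho)/(2+\rho)$, so that $1-\theta\leq\rho=a/4$. The weighted AM--GM inequality gives
\[
y\geq\Big(\frac a{1-\theta}\Big)^{1-\theta}\Big(\frac{(1-a)x}\theta\Big)^\theta\geq4^{1-\theta}((1-a)x)^\theta.
\]
Thus $y^{2+\rho}\geq16^\rho(1-a)^2x^{2-\rho}$. Since $(1+\rho)/(1-\rho)\leq16^\rho$ for $\rho\leq1/8$,
\[
\Phi''(x)=\rho\big[(1+\rho)(1-a)^2y^{-2-\rho}-(1-\rho)x^{\rho-2}\big]\leq0.
\]
If $n=1$, we normalize so that $\int\psi\,d\nu=1$. By Jensen's inequality the two integrals in the lemma have sum at most
$\Phi(1)=2$, so their product is at most one.

The assertion may be written as $\|T\psi\|_{-\rho}\geq\|\psi\|_\rho$. If it holds for $(\nu',T')$ and for $(\nu'',T'')$, then
\[
\|T'T''\psi\|_{-\rho}\geq\big\|\,\|T''\psi\|_{L_\rho(\nu')}\big\|_{L_{-\rho}(\nu'')}
\geq\big\|T''\|\psi\|_{L_\rho(\nu')}\big\|_{L_{-\rho}(\nu'')}\geq\|\psi\|_\rho.
\]
The middle step uses the concavity of $\|\cdot\|_\rho$ on nonnegative functions. Induction on $n$ completes the proof.
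\end{proof}

\begin{prop}
\label{prop:smooth}
Under the assumption of Lemma~\ref{lem:minimax}, with $\delta>0$, there are positive functions $g_A$ of $X_1,\ldots,X_n$ such that
$\sum_Ag_A\leq1$ and
\[
\Ex R_A^{\ve/2}g_A^{-\ve/8}\leq\frac1\delta\quad\mbox{for all }A\in\cA.
\]
\end{prop}

\begin{proof}
Let $\nu_{i,-1}^\ve$, $\nu_{i,1}^\ve$ and $\sigma_i$ be the probability measures with densities $1-\ve+\ve x$, $\ve+(1-\ve)x$ and
$(1+x)/2$ with respect to the law of $X_i$. For $s=\pm1$ we have
\[
\nu_{i,s}^\ve=(1-2\ve)\nu_{i,s}^0+2\ve\sigma_i\quad\mbox{and}\quad\nu_{i,s}^\ve\leq2\sigma_i.
\]
Put $\alpha=\ve/(1-\ve)\in[\ve,1]$ and $V_i\psi=(1-\alpha)\psi+\alpha\int\psi\,d\sigma_i$. Since $(1-\alpha)(1-\ve)=1-2\ve$,
\begin{equation}
\label{transport}
\int V_i\psi\,d\nu_{i,s}^{\ve/2}=\int\psi\,d\nu_{i,s}^\ve.
\end{equation}
Take $e_A$ from Lemma~\ref{lem:minimax} and set $g_A=(V_1\otimes\dots\otimes V_n)e_A$. This Markov operator does not depend on
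$A$, so $\sum_Ag_A\leq1$.

Now fix $A$. Let $a=\ve/2$, $\nu_i=\nu_{i,s_i(A)}^{\ve/2}$ and
\[
S_i\psi:=\frac1{1-a}\Big(V_i\psi-a\int\psi\,d\nu_{i,s_i(A)}^\ve\Big).
\]
As $a\nu_{i,s}^\ve\leq\alpha\sigma_i$, the operator $S_i$ is Markov. By \eqref{transport},
$\int S_i\psi\,d\nu_i=\int\psi\,d\nu_{i,s_i(A)}^\ve$, and hence $V_i=T_iS_i$ in the notation of Lemma~\ref{lem:reverse}. Thus
$g_A=T\psi$ with $\psi=(S_1\otimes\dots\otimes S_n)e_A$. We have $0\leq\psi\leq1$, so
\[
\int\psi^{\ve/8}\,d\nu\geq\int\psi\,d\nu=\Ex R_A^\ve e_A\geq\delta.
\]
In particular $g_A\geq a^n\delta>0$, and Lemma~\ref{lem:reverse} gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
The upper bound was noted after \eqref{max}. For the lower bound we may assume that $\delta=\delta(\cA,X^{(\ve)})>0$ and that $\cA$
consists of subsets of $[n]$. Under the measure with density $R_\emptyset^\ve$, the ratios $(\ve+(1-\ve)X_i)/(1-\ve+\ve X_i)$,
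$i\leq n$, are independent copies of $X^{(\ve)}$. Their product over $i\in A$ is $R_A^\ve/R_\emptyset^\ve$, so the assumption of
Lemma~\ref{lem:minimax} holds. By Proposition~\ref{prop:smooth} we may apply Proposition~\ref{prop:main} to arbitrary coefficients,
with $\ve/2$ in place of $\ve$, $\rho=\ve/8$ and $K=1/\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:tree}}

For $A\in\cA_b$ let $Y_A=b^{-|A|}R_A$, and let $Q_A$ be the measure with density $R_A$. Under $Q_A$ the variables remain
independent, those on the path $A$ are size-biased, and the others keep their law. This change of measure is a standard tool for
branching random walks; see \cite{Ly}.

\begin{lem}
\label{lem:tree}
If $\log X$ is bounded and $\Ex X\log X>\log b$, then $\delta(\cA_b,X)>0$.
\end{lem}

\begin{proof}
The function $t\mapsto b^{1-t}\Ex X^t$ equals one at $t=1$ and has positive derivative there. Choose $t\in[1/2,1)$ at which its value
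$q$ is less than one, and put $s=1-t\leq t$.

Fix $A$, and let $A_k$ be $A$ with its last $k$ edges removed. Then
\[
\Psi_A:=\sum_{B\in\cA_b}\frac{Y_B}{Y_A}=\sum_{k=0}^{|A|}\frac{Y_{A_k}}{Y_A}U_k,
\quad\mbox{where}\quad U_k:=\sum_{B\colon B\cap A=A_k}\frac{Y_B}{Y_{A_k}}\geq1.
\]
The variable $U_k$ depends only on edges outside $A$, so $\Ex_{Q_A}U_k^s\leq\Ex U_k^t\leq\sum_{j\geq0}q^j$. Also
$\Ex_{Q_A}(Y_{A_k}/Y_A)^s=(b^s\Ex X^{1-s})^k=q^k$. Therefore $\Ex_{Q_A}\Psi_A^s\leq(1-q)^{-2}$. Since $\sum_A\Psi_A^{-1}\leq1$,
Jensen's inequality gives
\[
\Ex\max_Aw_AR_A\geq\sum_Aw_A\Ex_{Q_A}\Psi_A^{-1}\geq(1-q)^{2/s}\sum_Aw_A.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Suppose that $\Ex X\log X>\log b$. The function $x\log x$ is continuous and bounded below, so $X^{(\ve)}$ satisfies the same
inequality for small $\ve$. Moreover, $\log X^{(\ve)}$ is bounded. By Lemma~\ref{lem:tree} and Theorem~\ref{thm:max},
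$\kappa(\cA_b,X)>0$.

Now suppose that $\Ex X\log X\leq\log b$. Let $(S_k)_{k\geq0}$ be a random walk started at zero whose steps have the law of
$\log(X/b)$ under $X\,d\Pr$. The steps are integrable with nonpositive mean, so
\[
\pi_k:=\Pr(S_k>S_j\mbox{ for }0\leq j<k)=\Pr(S_1>0,\ldots,S_k>0)\to0.
\]
The maximum of $Y_A$ over $|A|\leq n$ is attained at a path $A$ such that $Y_A>Y_B$ for all its proper initial segments $B$. Hence
\[
\Ex\max_{|A|\leq n}b^{-|A|}R_A\leq\sum_{|A|\leq n}b^{-|A|}\pi_{|A|}=\sum_{k=0}^n\pi_k=o(n),
\]
whereas $\sum_{|A|\leq n}b^{-|A|}=n+1$. By \eqref{dor}, inequality \eqref{l1} fails for real coefficients.
\end{proof}

\end{document}
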